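\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cro}{\operatorname{cr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Minimal Diagrams and Height in Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the height of minimal crossing diagrams of knotoids in $S^2$. G\"ug\"umc\"u and Kauffman proved Turaev's conjecture that these diagrams have height zero when the knotoid has height zero. We give the optimal quantitative form of their theorem: a diagram of height $h$ of the knot-type knotoid of a knot $\kappa$ has at least $\cro(\kappa)+2\lceil h/2\rceil$ crossings. We then show that the theorem does not extend to proper knotoids, and that the failure can grow linearly with the height. For every $h\geq 25$ there is a knotoid of height $h$ all of whose minimal diagrams have height at least $h+h/360$.
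\end{abstract}

\maketitle

\section{Introduction}
A knotoid \cite{Tu} is an open-ended knot diagram in $S^2$, considered up to Reidemeister moves performed away from its two endpoints. Two basic numbers measure its complexity. The \textit{crossing number} counts the crossings of a diagram, and the \textit{height} counts the strands that must be crossed in travelling from one endpoint to the other. Each is minimized over all diagrams, and one would like to know whether a diagram with the fewest crossings also has the least height. Turaev conjectured that this is so for knotoids of height zero. G\"ug\"umc\"u and Kauffman \cite{GK2} proved the conjecture with the help of the parity projection of Manturov and Nikonov \cite{Ma}. Boden and Rushworth \cite{BR} later proved that minimal crossing diagrams of virtual links always have minimal genus. Korablev and Tarkaev \cite{KT} showed that the crossing number of a knotoid is at least twice its height. They remark that the two minima need not be reached on the same diagram, but we have not found an example in the literature.

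In Section \ref{sec:basics} we review knotoids and their lifts to the infinite cyclic cover of the sphere minus the endpoints, and we discuss the linking numbers and triple linking numbers of these lifts.

In Section \ref{sec:knottype} we use the lifts to sharpen the theorem of G\"ug\"umc\"u and Kauffman. Every diagram $D$ of the knot-type knotoid of a knot $\kappa$ has at least $\cro(\kappa)+2\lceil h(D)/2\rceil$ crossings, where $h(D)$ is the height of $D$. This bound is attained for every value of $h(D)$ (Theorem \ref{thm:sharp}).

In Section \ref{sec:family} we construct a family of knotoid diagrams in which pairs of hooks overlap. The hooks can be pulled apart, and this lowers the height at the price of new crossings. The idea is similar to the fact that an optimal drawing of a graph need not keep the two sides of an edge cut apart \cite{BCL}. For an analogous conflict between the crossing number and the bridge number of knots, see \cite{BKO}.

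In Section \ref{sec:minimal} we prove that no isotopy avoids this price, and we obtain our main result. For every $h\geq 25$ there is a knotoid of height $h$ all of whose minimal diagrams have height at least $h+h/360$ (Theorem \ref{thm:main}). The number of extra crossings needed to realize the height can also grow linearly in $h$ (Theorem \ref{thm:price}). All of these are ordinary knotoids in $S^2$, with one component and two endpoints. Our method does not decide the heights $1\leq h\leq 24$.

\section{Knotoids and their lifts}\label{sec:basics}
\subsection{Basics on knotoids}
A \textit{knotoid diagram} is a generic immersion of an oriented interval in the oriented sphere $S^2$, with over/under information at its double points. It runs from its \textit{tail} to its \textit{head}. A \textit{knotoid} is a class of such diagrams under isotopy and Reidemeister moves in disks that miss the endpoints. We write $\cro(D)$ for the number of crossings of a diagram $D$, and $\cro(k)$ for the least value of $\cro(D)$ among the diagrams of a knotoid $k$. A diagram attaining this value is \textit{minimal}.

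\begin{definition}\normalfont
A \textit{shortcut} of $D$ is an embedded arc from the tail to the head whose interior meets $D$ transversely and misses the crossings. The \textit{height} $h(D)$ is the least number of points in which the interior of a shortcut meets $D$. The \textit{height} $h(k)$ of a knotoid is the least height of its diagrams.
\end{definition}

Thus $h(D)$ is the distance, in the dual graph of $D$, between the regions containing the endpoints. Removing a small arc from a diagram of an oriented knot $\kappa$ gives a knotoid $\kappa^\bullet$. These \textit{knot-type} knotoids are exactly the knotoids of height zero, and all others are called \textit{proper}. The \textit{product} of two diagrams is formed by removing small disks around the head of the first and the tail of the second, and gluing what is left. On knot-type knotoids the product corresponds to the connected sum of knots \cite{Tu}.

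\begin{theorem}[G\"ug\"umc\"u and Kauffman \cite{GK2}]\label{thm:GK}
Every minimal diagram of $\kappa^\bullet$ has height zero, and $\cro(\kappa^\bullet)=\cro(\kappa)$.
\end{theorem}

\subsection{Lifts, indices and levels}
We use the periodic diagrams of Linov \cite{Li}. Remove small open disks around the endpoints of $D$. The diagram then lies in an annulus $(\mathbb{R}/\mathbb{Z})\times[0,1]$, with the tail on the top boundary and the head on the bottom boundary. We orient the annulus so that a crossing of two strands running to the right is positive when the rising strand passes over. The sign of a crossing $x$ is denoted by $\ep_x$.

Choose a lift $D^0$ of $D$ to the strip $\mathbb{R}\times[0,1]$, and let $D^i$ be its translate by $i$ units to the left. We write $x\colon i\to j$ when $x$ is a crossing at which $D^i$ passes over $D^j$.

\begin{definition}\normalfont
Each crossing $x$ of $D$ lifts to a crossing $a\to 0$ for exactly one integer $a$. We call $a$ the \textit{index} $\ind(x)$, and $|a|$ the \textit{absolute index} of $x$. We let $J_a$ be the sum of the signs of the crossings of index $a$.
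\end{definition}

The crossings $i\to j$ correspond bijectively to the crossings of $D$ of index $i-j$. A Reidemeister move on $D$ lifts to Reidemeister moves in disjoint disks of the strip. Hence for $a\neq0$ the number $J_a$, which is the linking number of $D^a$ and $D^0$, is an invariant of the knotoid. These invariants are familiar from the index polynomials of knotoids \cite{GK1,KIL,Li}. In the same way, joining the ends of $D^0$ by an arc that misses $D^0$ gives a knot that depends only on the knotoid $k$. This is Linov's knot $k/\infty$. A diagram of height zero lifts without change, so $\kappa^\bullet/\infty=\kappa$.

A crossing $x$ determines two points of the interval parametrizing $D$, the over-point $x^+$ and the under-point $x^-$. We order the points of this interval from the tail to the head.

Now fix a shortcut of $D$. Its lifts cut the strip into cells, which we number consecutively from left to right. The \textit{level} $\lambda(p)$ of a point $p$ of the interval is the number of the cell containing the corresponding point of $D^0$. As we travel along $D$, the level makes one \textit{step}, up or down by $1$, at each intersection with the shortcut. It follows from the definitions that
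\begin{equation}\label{eq:level}
\lambda(x^+)=\lambda(x^-)+\ind(x).
\end{equation}
In particular, $J_a\neq0$ implies $h(k)\geq|a|$; compare \cite{GK1,Li}.

\subsection{Triple linking numbers of the lifts}
Any three lifts form a string link, which has Milnor's triple linking numbers \cite{Mi}. Milnor invariants of lifted and periodic objects have been studied in \cite{KWY,KY}. We need the Gauss diagram formula due to Polyak \cite{Po}, and we include a verification in our conventions. Write $x<_l y$ if the crossing $x$ precedes the crossing $y$ along $D^l$. For distinct integers $i,j,l$ put
\begin{equation}\label{eq:mu}
\mu(i,j;l)=\sum_{\substack{x\colon i\to l,\ y\colon j\to l\\ x<_l y}}\ep_x\ep_y
\;+\sum_{\substack{x\colon i\to l,\ y\colon j\to i\\ y<_i x}}\ep_x\ep_y
\;-\sum_{\substack{x\colon j\to l,\ y\colon i\to j\\ y<_j x}}\ep_x\ep_y .
\end{equation}
Let $\overline{\mu}(i,j;l)$ be the same expression with all arrows reversed.

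\begin{lemma}[Polyak]\label{lem:mu}
The numbers $\mu(i,j;l)$ and $\overline{\mu}(i,j;l)$ are invariants of the knotoid.
\end{lemma}
\begin{proof}
Reidemeister I moves do not affect \eqref{eq:mu}, and the two crossings of a Reidemeister II move make opposite contributions. A Reidemeister III move exchanges two consecutive crossings on each of its three strands. It can affect \eqref{eq:mu} only if these strands lie on $D^i$, $D^j$ and $D^l$, with the bottom strand on $D^l$.

Let $a,b,c$ be the top-middle, top-bottom and middle-bottom crossings. Put $o_a=1$ if $a$ precedes $c$ on the middle strand, and $o_a=-1$ otherwise. Define $o_b$ in the same way on the bottom strand. If the two lower strands are both directed towards $c$, the top strand crosses them with the same sign. Therefore $\ep_ao_a=\ep_bo_b$.

If the top strand is on $D^i$, the first sum changes by $-\ep_b\ep_co_b$ and the third by $-\ep_a\ep_co_a$. If it is on $D^j$, the first sum changes by $\ep_b\ep_co_b$ and the second by $-\ep_a\ep_co_a$. In both cases $\mu$ is unchanged. Switching all crossings gives the statement for $\overline{\mu}$.
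\end{proof}

\section{Diagrams of knot-type knotoids and the conjecture of Turaev}\label{sec:knottype}
Passing to $D^0$ deletes the crossings of nonzero index. This is a parity projection, realized by a covering as in \cite{BR}. We show that the number of deleted crossings controls the height.

\begin{lemma}\label{lem:envelope}
The number $N(D)$ of crossings of nonzero index is even, and $h(D)\leq N(D)$.
\end{lemma}
\begin{proof}
For $a\neq 0$ the ends of $D^0$ and $D^a$ do not alternate on the boundary of the strip, so these lifts cross an even number of times. Hence $N(D)$ is even.

Let $\Omega_j$ be the component of the complement of $\bigcup_{i\geq j}D^i$ that contains the far right of the strip. Then $\Omega_j\subset\Omega_{j+1}$, and translation by one unit to the right carries $\Omega_{j}$ to $\Omega_{j-1}$. Let $\gamma$ be a path in $\Omega_0$ from the top boundary to the bottom boundary that closely follows the frontier of $\Omega_0$. It meets the lifts of $D$ only next to crossings of some $D^i$ with some $D^j$, where $i\geq0>j$. There it crosses a half-edge of $D^j$ lying in $\Omega_0$.

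Translate such a crossing by $i$ units to the right. It becomes a crossing of $D^0$ with $D^{j-i}$, and the half-edge now lies in $\Omega_{-i}\subset\Omega_0$. Since $D^0$ joins the two boundary lines, its two sides at any simple point belong to different components of its complement. So at most one of the two half-edges of $D^{j-i}$ at this crossing lies in $\Omega_0$.

Each crossing of $D$ of nonzero index has exactly one lift that is a crossing of $D^0$ with a lift of negative superscript. Therefore the projection of $\gamma$ crosses at most $N(D)$ different edges of $D$. A shortest path in the dual graph using only these edges crosses each of them at most once, and it gives the required shortcut.
\end{proof}

\begin{theorem}\label{thm:sharp}
Every diagram $D$ of a knotoid $k$ satisfies
$$\cro(D)\geq\cro(k/\infty)+2\lceil h(D)/2\rceil .$$
In particular, every diagram $D$ of $\kappa^\bullet$ satisfies $\cro(D)\geq\cro(\kappa)+2\lceil h(D)/2\rceil$. For every $h\geq0$, equality holds for some diagram of height $h$ of some knot-type knotoid.
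\end{theorem}
\begin{proof}
The lift $D^0$ gives a diagram of $k/\infty$ with $\cro(D)-N(D)$ crossings. The inequality now follows from Lemma \ref{lem:envelope}.

For the last statement take the standard trefoil diagram, with crossings $x_1,x_2,x_3$, and remove a small arc from an edge joining $x_1$ to $x_3$. The region containing the two endpoints is bounded by an edge $e$ from $x_1$ to $x_3$, an edge from $x_3$ to $x_2$, and an edge $f$ from $x_2$ to $x_1$. Push $e$ through the gap between the endpoints and across $f$ by a Reidemeister II move. The resulting diagram $T$ has five crossings. Its endpoints lie in regions bounded by two disjoint cycles, one through $x_1$ and one through $x_2$ and $x_3$. A shortcut must cross both cycles, so $h(T)\geq2$, and the inequality shows that $h(T)=2$.

Let $E$ be the diagram with Gauss code $O1\,O2\,U1\,U2$. It has height one, and one Reidemeister II move makes it trivial. The heights of diagrams add under products. The connected sum of $j$ trefoils has a reduced alternating diagram with $3j$ crossings, so its crossing number is $3j$ \cite{Ka,Mu,Th}. Hence $T^j$ and $T^jE$ give equality for the heights $2j$ and $2j+1$.
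\end{proof}

Since $\cro(\kappa^\bullet)\leq\cro(\kappa)$, Theorem \ref{thm:sharp} contains both parts of Theorem \ref{thm:GK}.

\section{A family of proper knotoids}\label{sec:family}
\subsection{The construction}
Fix positive integers $g,W,n$, put $m=gW$, and fix an integer $h>8m$. For $1\leq i\leq m$ let
$$u_i=h-2m-(2i-1),\qquad v_i=h-2m+(2i-1),$$
and put $U=\{u_1,\dots,u_m\}$. The following facts are immediate from $h>8m$.
\begin{enumerate}
\item[(N1)] The $2m$ numbers $u_i,v_i$ are distinct, have the same parity, and lie strictly between $h/2+1$ and $h$.
\item[(N2)] The $2m+1$ numbers $v_i$, $u_i-1$ and $h$ are distinct. They form a set $S\subset(h/2,h]$, so no difference of two elements of $S$ lies in $S$.
\item[(N3)] The $3m$ numbers $u_i$, $v_i-1$ and $v_i-u_i$ are distinct, and none of them lies in $S$.
\end{enumerate}
Divide $\{1,\dots,m\}$ into consecutive blocks $I_1,\dots,I_g$ of size $W$. For $a\neq0$ put
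$$\sigma(a)=-1\ \text{ if } |a|\in U,\qquad \sigma(a)=+1\ \text{ otherwise.}$$
By a \textit{clasp} we mean a twist region of $2n$ positive crossings between two strands. Each of the two strands passes over at $n$ of them. We now draw a diagram $K$ in the annulus. Apart from the length of the clasps, the drawing does not depend on $n$.

\subsubsection{The column}
A vertical column $Z$ of the annulus is traversed from left to right by $h$ \textit{through strands}, numbered $1,\dots,h$. It contains boxes $B_1,\dots,B_g$, listed from top to bottom. The box $B_r$ carries the strands $u_i$ and $v_i$ with $i\in I_r$, which we call its $u$-strands and $v$-strands. All other through strands run straight across $Z$ below the boxes.

The $v$-strands enter $B_r$ above the $u$-strands. In the middle of the box the $u$-strands rise as a block over the $v$-strands. The box contains two more arcs, whose ends lie above those of the through strands. See Figure \ref{fig:box}.
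\begin{itemize}
\item The \textit{cup} has both ends on the right side and reaches into the left half. There each $v$-strand in turn moves to the top of its block and forms a clasp with the cup.
\item The \textit{cap} has both ends on the left side and reaches into the right half. There each $u$-strand in turn moves to the top of its block and forms a clasp with the cap.
\end{itemize}
The cap passes over the cup at four crossings, two of each sign. The cup and the cap have no other crossings outside their clasps.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw[gray,line width=2.5pt] (0,1.5)--(4,1.5)--(6,.5)--(10,.5);
\draw[gray,thick] (10,3.8)--(6.5,3.8)--(1.4,2.2);
\draw[gray,thick] (10,3.4)--(7,3.4)--(2.8,2.2);
\draw[white,line width=7pt] (4.4,.7)--(5.6,1.3);
\draw[line width=2.5pt] (0,.5)--(4,.5)--(6,1.5)--(10,1.5);
\draw[white,line width=4pt] (3.5,3.8)--(8.6,2.2);
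\draw[white,line width=4pt] (3,3.4)--(7.2,2.2);
\draw[thick] (0,3.8)--(3.5,3.8)--(8.6,2.2);
\draw[thick] (0,3.4)--(3,3.4)--(7.2,2.2);
\draw[gray,thick,fill=white] (.8,1.2) rectangle (3.2,2.2);
\draw[thick,fill=white] (6.8,1.2) rectangle (9.2,2.2);
\node at (2,1.7) {\small $W$ clasps};
\node at (8,1.7) {\small $W$ clasps};
\draw[dashed] (0,0) rectangle (10,4.2);
\node[left] at (0,3.6) {\small cap};
\node[right] at (10,3.6) {\small cup};
\node[left] at (0,1.5) {\small $v_i$};
\node[left] at (0,.5) {\small $u_i$};
\node[right] at (10,1.5) {\small $u_i$};
\node[right] at (10,.5) {\small $v_i$};
\end{tikzpicture}
\caption{The box $B_r$. A heavy line stands for $W$ strands. The black layer lies over the gray layer.}
\label{fig:box}
\end{figure}

\subsubsection{The snake}
We connect the cups and caps by disjoint arcs $s_0,\dots,s_{2g}$, stacked in this order from top to bottom, as in Figure \ref{fig:whole}.
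\begin{itemize}
\item The arc $s_0$ starts at the tail, just to the right of $Z$, and goes to the upper end of the cup of $B_1$.
\item The arc $s_{2r-1}$ leaves the lower end of the cup of $B_r$, runs to the right around the annulus, and arrives at the upper end of the cap of $B_r$.
\item The arc $s_{2r}$ leaves the lower end of the cap of $B_r$ and runs to the left. For $r<g$ it goes around the annulus to the upper end of the cup of $B_{r+1}$. For $r=g$ it stops at the left side of a box $P$, which lies outside $Z$ and below all these arcs.
\end{itemize}
The cups, the caps and the arcs $s_j$ together form the initial part of $K$, which we call the \textit{snake}.

\subsubsection{The spiral}
The through strands always move to the right. After leaving $Z$, those from $B_r$ descend across $s_{2r},\dots,s_{2g-1}$. All $h$ strands then enter $P$ in the order $1,\dots,h$ from top to bottom. The arc $s_{2g}$ turns and enters $P$ above them as strand $0$. Inside $P$, strand $0$ descends across the strands $1,\dots,h-1$, forms a clasp with strand $h$, and returns to the top.

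On leaving $P$, strand $h$ ends at the head, and the strands $0,\dots,h-1$ are renumbered $1,\dots,h$. They then move to the positions in which they enter $Z$. Those bound for $B_r$ ascend across $s_{2g},\dots,s_{2r+1}$. The snake has no further crossings. The result is a single arc from the tail to the head.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (0,0)--(13,0) (0,5.4)--(13,5.4);
\draw[dashed] (0,0)--(0,5.4) (13,0)--(13,5.4);
\draw[line width=2.5pt] (0,.8)--(13,.8);
\draw[line width=2pt] (0,3.8)--(3,3.8)--(5.2,.8);
\draw[line width=2pt] (0,2)--(3,2)--(4,.8);
\draw[line width=2pt] (9.4,.8)--(12,3.8)--(13,3.8);
\draw[line width=2pt] (10.8,.8)--(12,2)--(13,2);
\draw (3.1,5.4)--(3.1,4.8)--(2.5,4.8);
\draw (0,4.5)--(13,4.5);
\draw (0,4.2)--(.5,4.2) (2.5,3)--(5.5,3)--(7.5,4.2)--(13,4.2);
\draw (0,2.7)--(13,2.7);
\draw (0,2.4)--(.5,2.4) (13,2.4)--(5.8,2.4)--(5.8,1.5)--(6.2,1.5);
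\draw (8.4,.5)--(8.8,.5)--(8.8,0);
\draw[fill=white] (.5,3.55) rectangle (2.5,5);
\draw[fill=white] (.5,1.75) rectangle (2.5,3.2);
\draw[fill=white] (6.2,.3) rectangle (8.4,1.7);
\node at (1.5,4.3) {$B_1$};
\node at (1.5,2.5) {$B_2$};
\node at (7.3,1) {$P$};
\fill (3.1,5.4) circle (2.2pt) node[above] {\small tail};
\fill (8.8,0) circle (2.2pt) node[below] {\small head};
\node[right] at (3.1,5.05) {\small $s_0$};
\node[above] at (8,4.5) {\small $s_1$};
\node[below] at (8,4.2) {\small $s_2$};
\node[above] at (8,2.7) {\small $s_3$};
\node[below] at (8,2.4) {\small $s_4$};
\end{tikzpicture}
\caption{The layout of $K$ for $g=2$. The dashed sides are identified, and heavy lines are bundles of through strands.}
\label{fig:whole}
\end{figure}

\subsubsection{The signs}
Number the lifts $Z_j$ of the column from left to right, so that the cups of $K^0$ lie in $Z_0$. Then in $Z_0$ the cups belong to $K^0$, the caps belong to $K^1$, and the through strand $a$ belongs to $K^a$. Between $Z_0$ and $Z_1$ the snake and strand $0$ belong to $K^0$, and they do not cross each other. The strand that leaves $Z_0$ with number $a$ belongs to $K^a$.

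It follows that $K$ has no crossing of index zero. There is one clasp for each element of $S$. Its absolute index is $v_i$ on a cup, $u_i-1$ on a cap, and $h$ in $P$.

The absolute index of a crossing does not depend on which strand passes over. At every crossing $x$ not specified above, we choose the over-strand so that $\ep_x=\sigma(\ind x)$. This completes the definition of $K$. We denote its knotoid by $k=k(g,W,h,n)$.

\subsection{Height and defects}
\begin{lemma}\label{lem:height}
The knotoid $k$ has height $h$.
\end{lemma}
\begin{proof}
All crossings of $K$ of index $h$ are positive, so $J_h\geq n$ and $h(k)\geq h$.

Each box $B_r$ consists of two layers. The upper layer is formed by the cap and the $u$-strands, and the lower layer by the cup and the $v$-strands. At every crossing between them the upper layer passes over. We may therefore deform the two layers independently, keeping their ends fixed, without changing the knotoid. Compress the upper layer horizontally towards the left, until only its $W$ outgoing $u$-strands meet the vertical middle line of $Z$. Compress the lower layer towards the right, until only its $W$ incoming $v$-strands meet this line. After this is done in every box, the middle line is a shortcut that meets the diagram in $h$ points.
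\end{proof}

\begin{definition}\normalfont
Let $D$ be any diagram of $k$. A \textit{defect} of $D$ is a crossing $x$ of nonzero index with $\ep_x=-\sigma(\ind x)$. We write $d(D)$ for the number of defects.
\end{definition}

If $D$ has $d_a$ defects of index $a\neq0$, then
\begin{equation}\label{eq:count}
\text{the number of crossings of $D$ of index $a$ equals }\ \sigma(a)J_a+2d_a .
\end{equation}

\begin{lemma}\label{lem:defects}
Every diagram $D$ of $k$ satisfies $\cro(D)\geq\cro(K)+2d(D)-4g$. In particular, a minimal diagram of $k$ has at most $2g$ defects.
\end{lemma}
\begin{proof}
The clasps of $K$ contain no defects, since $S\cap U=\emptyset$. The crossings of $u$-strands over $v$-strands in the middle of a box are positive and have absolute index less than $4m<h/2$, so they are not defects either. Of the four crossings of a cap with a cup, exactly two are defects. Thus $d(K)=2g$. Summing \eqref{eq:count} over $a\neq0$ gives
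$$\cro(K)=\sum_{a\neq0}\sigma(a)J_a+4g,\qquad \cro(D)\geq\sum_{a\neq0}\sigma(a)J_a+2d(D).\qedhere$$
\end{proof}

\section{Minimal diagrams of proper knotoids}\label{sec:minimal}
We now show that a diagram of $k$ with few defects has height greater than $h$. The long clasps serve as markers, which can be located in any such diagram by means of triple linking numbers.

Fix $g,W,h$ and an integer $b\geq0$. Until the end of the proof of Proposition \ref{prop:main}, $D$ is a diagram of $k(g,W,h,n)$ with $d(D)\leq b$. Constants implied by the symbol $O$ depend on $g,W,h,b$, but not on $n$ or $D$. By \eqref{eq:count}, in both $D$ and $K$ the following hold for $a\neq 0$.
\begin{itemize}
\item If $|a|\in S$, there are $n+O(1)$ crossings of index $a$, and all but $O(1)$ of them are positive.
\item If $|a|\notin S$, there are $O(1)$ crossings of index $a$.
\end{itemize}

\subsection{The order of the clasps}
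For $s\in S$, the $n$ crossings of index $s$ in the corresponding clasp of $K$ have their under-points on a cup, on a cap, or on strand $0$. We write $s\prec s'$ if these under-points for $s$ come before those for $s'$ along $K$. Thus for $i\in I_r$ and $i'\in I_{r'}$ with $r<r'$ we have
\begin{equation}\label{eq:order}
v_i\prec u_i-1\prec v_{i'}\prec u_{i'}-1\prec h .
\end{equation}

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item If $s\prec s'$, then $x^-<y^-$ for all but $O(n)$ of the pairs of crossings $x,y$ of $D$ with $\ind(x)=s$ and $\ind(y)=s'$.
\item We have $z^-<z^+$ for all but $O(\sqrt n)$ of the crossings $z$ of $D$ of index $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider $\mu(s,s';0)$. Every term of the second and third sums in \eqref{eq:mu} involves a crossing of absolute index $|s-s'|$, which is not in $S$ by (N2). So these sums are $O(n)$ in both diagrams. The first sum is $n^2+O(n)$ in $K$, and hence also in $D$ by Lemma \ref{lem:mu}. It is a signed count of the pairs with $x^-<y^-$, and there are only $n^2+O(n)$ pairs in all.

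(2) Consider $\mu(0,h;-h)$. The terms of the first and third sums involve a crossing of index $2h$, so these sums are $O(n)$. The second sum is a signed count of the pairs $x,y$ of index $h$ with $y^-<x^+$, and it is $n^2+O(n)$ in $K$. As before, $D$ has only $O(n)$ pairs with $x^+<y^-$.

Suppose that $t$ crossings $z$ of index $h$ satisfy $z^+<z^-$. Any two of them can be named $x,y$ so that $x^-<y^-$, and then $x^+<y^-$. Hence $t(t-1)/2=O(n)$.
\end{proof}

\subsection{A crossing between two clasps}
In $K$ the strand $v_i$ first clasps the cup, and then passes under the strand $u_i$, which goes on to clasp the cap. The next lemma recovers this pattern in $D$. We say that $i\in\{1,\dots,m\}$ is \textit{clean} if $D$ has no defect of absolute index $u_i$, $v_i-1$ or $v_i-u_i$.

\begin{lemma}\label{lem:between}
There is $\delta>0$, depending only on $g,W,h,b$, with the following property for all large $n$. If $i$ is clean, then $D$ has a set $X_i$ of crossings of index $v_i$ and a set $Y_i$ of crossings of index $u_i-1$, each with at least $\delta n$ elements, such that for all $x\in X_i$ and $y\in Y_i$ some crossing $c$ of index $u_i-v_i$ satisfies
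$$x^+<c^-\qquad\text{and}\qquad c^+<y^+ .$$
\end{lemma}
\begin{proof}
Write $u=u_i$ and $v=v_i$, and let $i\in I_r$. For crossings $x\colon v\to0$ and $y\colon u\to1$ in either diagram, define
\begin{align*}
\alpha(x)&=\sum_{e\colon u\to 0,\ e<_0x}\ep_e, &
\beta(x)&=\sum_{e\colon u\to v,\ e<_vx}\ep_e,\\
\alpha'(y)&=\sum_{e\colon 1\to v,\ e<_1y}\ep_e, &
\beta'(y)&=\sum_{e\colon u\to v,\ e<_uy}\ep_e .
\end{align*}
By (N3) these four numbers are $O(1)$. So are the third sums in $\mu(v,u;0)$ and $\overline{\mu}(1,v;u)$. The first two sums give
\begin{align*}
\mu(v,u;0)&=J_vJ_u+\sum_{x}\ep_x\big(\beta(x)-\alpha(x)\big)+O(1),\\
\overline{\mu}(1,v;u)&=J_{u-1}J_{u-v}-\sum_{y}\ep_y\big(\beta'(y)-\alpha'(y)\big)+O(1).
\end{align*}
By Lemma \ref{lem:mu}, each of the two displayed sums has the same value in $D$ as in $K$, up to $O(1)$.

We evaluate them in $K$. By (N1), the only crossings of absolute index $u$ on the snake occur where strand $u$ descends from $B_r$. The only ones of absolute index $v-1$ occur where strand $v$ ascends to $B_r$. All of these lie on arcs $s_j$ with $j\geq2r$, which come after the cup and the cap of $B_r$. Hence $\alpha(x)=\alpha'(y)=0$ when $x$ and $y$ belong to their clasps.

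Each of $K^u$ and $K^v$ passes through $Z_0$ exactly once, from left to right. Let $p\geq0$ be the number of crossings $u\to v$ to the left of $Z_0$. They are all positive. Inside $Z_0$ there is exactly one crossing $u\to v$, also positive. It follows the clasp on $K^v$ and precedes the clasp on $K^u$. So $\beta(x)=p$ and $\beta'(y)=p+1$ when $x$ and $y$ belong to their clasps. Thus the two sums are $np+O(1)$ and $n(p+1)+O(1)$.

Now return to $D$. Since $i$ is clean, all crossings $u\to0$ are negative, while all crossings $1\to v$ and $u\to v$ are positive. Hence $\alpha\leq0$ and $\alpha'\geq0$, and the numbers $\beta,\beta'$ simply count crossings. Only $O(1)$ of the crossings $x$ and $y$ are negative, so
$$\sum_x\beta(x)\leq np+O(1),\qquad \sum_y\beta'(y)\geq n(p+1)-O(1).$$
Let $X_i=\{x:\beta(x)\leq p\}$ and $Y_i=\{y:\beta'(y)\geq p+1\}$. Each sum has $n+O(1)$ terms, which are integers between $0$ and $J_{u-v}$. Here $p+1\leq J_{u-v}=O(1)$. It follows that
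$$|X_i|\geq\frac{n}{p+1}-O(1),\qquad |Y_i|\geq\frac{n}{J_{u-v}}-O(1).$$

Finally, let $x\in X_i$ and $y\in Y_i$. Since $\beta'(y)>\beta(x)$, some crossing $c\colon u\to v$ precedes $y$ along $D^u$ but does not precede $x$ along $D^v$. This says that $c^+<y^+$ and $x^+<c^-$.
\end{proof}

\subsection{The height of a diagram with few defects}
\begin{proposition}\label{prop:main}
Fix $g,W\geq1$, $h>8gW$ and $b\geq0$. For all sufficiently large $n$, every diagram $D$ of $k(g,W,h,n)$ with at most $b$ defects satisfies
$$h(D)\geq h+\tfrac25\big(g-\lfloor b/W\rfloor\big).$$
\end{proposition}
\begin{proof}
By (N3), at most $b$ of the numbers $1,\dots,m$ fail to be clean. So the set $R$ of those $r$ for which $I_r$ contains a clean number has at least $g-\lfloor b/W\rfloor$ elements. For each $r\in R$ fix a clean $i(r)\in I_r$, and write $u(r)=u_{i(r)}$ and $v(r)=v_{i(r)}$.

Choose $x_r\in X_{i(r)}$ and $y_r\in Y_{i(r)}$ for $r\in R$, and a crossing $z$ of index $h$, independently and uniformly at random. Each choice is made from at least a fixed multiple of $n$ crossings. By \eqref{eq:order} and Lemma \ref{lem:order}, each of the boundedly many inequalities
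\begin{equation}\label{eq:chosen}
x_r^-<y_r^-<z^-<z^+\quad(r\in R),\qquad y_r^-<x_{r'}^-\quad(r<r'\text{ in }R)
\end{equation}
fails with probability $O(n^{-1/2})$. For large $n$ we may therefore fix a choice that satisfies all of them. Let $c_r$ be the crossing that Lemma \ref{lem:between} provides for $x_r$ and $y_r$.

Take a shortcut that meets $D$ in $h(D)$ points, and let $\lambda$ be its level function. Let $A$ be the number of upward steps before $z^-$, and let $M$ be the number of all downward steps. By \eqref{eq:level} there are at least $h$ upward steps between $z^-$ and $z^+$. Hence
\begin{equation}\label{eq:steps}
h(D)\geq h+A+M .
\end{equation}

The crossings $x_r,c_r,y_r$ have indices $v(r)$, $u(r)-v(r)$ and $u(r)-1$. Applying \eqref{eq:level} to all three gives
$$\lambda(y_r^-)-\lambda(x_r^-)=1+\big(\lambda(c_r^-)-\lambda(x_r^+)\big)+\big(\lambda(y_r^+)-\lambda(c_r^+)\big).$$
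So every $r\in R$ satisfies at least one of the following:
$$\text{(a) } \lambda(y_r^-)>\lambda(x_r^-),\qquad
\text{(b) } \lambda(c_r^-)<\lambda(x_r^+),\qquad
\text{(c) } \lambda(y_r^+)<\lambda(c_r^+).$$
We bound the number of $r$ of each type.

\smallskip
\textit{Type} (a). There is an upward step between $x_r^-$ and $y_r^-$. By \eqref{eq:chosen} these intervals are disjoint and precede $z^-$. So there are at most $A$ elements of type (a).

\smallskip
\textit{Type} (b). Put $f(r)=\lambda(x_r^+)=\lambda(x_r^-)+v(r)$. Since $x_r^+<c_r^-$, there is a downward step from level $f(r)$ to level $f(r)-1$. List the elements of type (b) in increasing order, and call one of them a \textit{record} if its value of $f$ exceeds all earlier values in the list. Records have different values of $f$, so there are at most $M$ of them.

Suppose that a record $r$ is followed by a maximal run of $t\geq1$ non-records, ending with $r'$. Then $f(r')\leq f(r)$, while $v(r')\geq v(r)+2t$. Hence there are at least $2t$ downward steps between $x_r^-$ and $x_{r'}^-$. These intervals are disjoint for different runs, so there are at most $M/2$ non-records. In all there are at most $3M/2$ elements of type (b).

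\smallskip
\textit{Type} (c). Put $f(r)=\lambda(y_r^+)=\lambda(y_r^-)+u(r)-1$. Since $c_r^+<y_r^+$, there is a downward step from level $f(r)+1$ to level $f(r)$. This time call an element a record if its value of $f$ is smaller than all earlier values in the list of elements of type (c). Again there are at most $M$ records. If a record $r$ is followed by a maximal run of $t\geq1$ non-records ending with $r'$, then $f(r')\geq f(r)$ and $u(r')\leq u(r)-2t$. This forces at least $2t$ upward steps between $y_r^-$ and $y_{r'}^-$, all of them before $z^-$. So there are at most $M+A/2$ elements of type (c).

\smallskip
Adding the three bounds and using \eqref{eq:steps}, we obtain
$$g-\lfloor b/W\rfloor\leq|R|\leq\tfrac32A+\tfrac52M\leq\tfrac52\big(h(D)-h\big).\qedhere$$
\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm:main}
For every $h\geq25$ there are infinitely many knotoids in $S^2$ of height $h$ all of whose minimal diagrams have height at least $h+h/360$. In particular, no diagram of such a knotoid realizes both its crossing number and its height.
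\end{theorem}
\begin{proof}
Take $W=3$, $g=\lfloor(h-1)/24\rfloor$ and $b=2g$. Then $g\geq1$ and $8gW<h\leq48g$. Let $n$ be large, and let $k=k(g,3,h,n)$. By Lemma \ref{lem:height}, $k$ has height $h$. By Lemma \ref{lem:defects}, a minimal diagram $D$ of $k$ has at most $2g$ defects. Proposition \ref{prop:main} gives
$$h(D)-h\geq\frac25\cdot\frac g3\geq\frac{h}{360}.$$
Since $J_h\geq n$, infinitely many different knotoids arise as $n$ grows.
\end{proof}

\begin{theorem}\label{thm:price}
For every $h\geq25$ there is a knotoid $k$ of height $h$ such that every diagram of $k$ of height $h$ has at least $\cro(k)+2\lfloor(h-1)/8\rfloor-4$ crossings.
\end{theorem}
\begin{proof}
Take $g=1$, $W=\lfloor(h-1)/8\rfloor$ and $b=W-1$, and let $k=k(1,W,h,n)$ with $n$ large. By Proposition \ref{prop:main}, a diagram $D$ of $k$ of height $h$ has at least $W$ defects. Lemma \ref{lem:defects} then gives $\cro(D)\geq\cro(K)+2W-4\geq\cro(k)+2W-4$.
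\end{proof}

The statement ``every minimal diagram of a knotoid of height $h$ has height $h$'' is thus true for $h=0$ and false for all $h\geq25$. Our proof tells the strands apart by their indices, and this requires many turns around the annulus. We are left with two questions.

\begin{question}\normalfont
What is the least height at which the statement fails? In particular, does every minimal diagram of a knotoid of height one have height one?
\end{question}

\begin{question}\normalfont
Is there a constant $C$ such that $h(D)\leq C\,h(k)$ for every minimal diagram $D$ of every knotoid $k$?
\end{question}

A positive answer to the second question would extend Theorem \ref{thm:GK} to all knotoids. Theorem \ref{thm:main} shows that $C$ would have to exceed $1$, even if an additive constant were allowed.

\end{document}
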